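\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pk}{\mathcal{P}({}^k X)}
\newcommand{\PkX}{\mathcal{P}({}^k X:X)}

\title[Polynomial numerical index 1 and strongly exposed points]
{Polynomial numerical index 1 via strongly exposed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~J.~Lee's characterization of the Banach
spaces with the Radon-Nikod\'ym property and polynomial numerical
index 1. The Bourgain-Stegall principle and the density of strongly
norm-attaining polynomials are replaced by the choice of one strongly
exposed point of an explicit convex set. The same choice gives the
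characterization of holomorphic numerical index 1.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a nonzero Banach space over $\mathbb{K}=\mathbb{R}$
or $\mathbb{C}$, with dual $X^*$, closed unit ball $B_X$ and unit
sphere $S_X$, and $k$ is a positive integer. We write $ext(B_{X^*})$
for the set of extreme points of the dual ball, and put
$\Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}: x^*(x)=1\}$. A bounded function
$F:B_X\to X$ has {\bf numerical radius}
\[ v(F)=\sup\{|x^*(F(x))| : (x,x^*)\in\Pi(X)\}. \]
Let $\Pk$ and $\PkX$ be the spaces of continuous $k$-homogeneous
polynomials on $X$ with values in $\mathbb{K}$ and in $X$, normed by
the supremum over $B_X$. The {\bf $k$-polynomial numerical index}
\cite{CGKM} is
\[ n^{(k)}(X)=\inf\{v(P): P\in\PkX,\ \|P\|=1\}. \]
Since $v(P)\le\|P\|$, it equals 1 exactly when $v(P)=\|P\|$ for every
$P\in\PkX$.

The spaces with $n^{(1)}(X)=1$ were described geometrically by McGregor
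\cite{MG} in finite dimensions, and in \cite{LMP,M} under the
Radon-Nikod\'ym property. Kadets, Mart\'{\i}n and Pay\'a
\cite[Problem~45]{KMP} asked for analogous descriptions in higher
degree. Lee \cite{L} found one in terms of the following notion, which
goes back to Ferrera \cite{F}.

\begin{definition}
A nonzero $p\in\Pk$ {\bf strongly attains its norm} at $u$ if every
sequence $\{x_n\}$ in $B_X$ with $|p(x_n)|\to\|p\|$ has a subsequence
converging to $\alpha u$ for some $\alpha\in S_{\mathbb{K}}$. The set
of points at which some element of $\Pk$ strongly attains its norm is
written $\tilde\rho\Pk$.
\end{definition}

Because $|p(x)|\le\|p\|\|x\|^k$, any such sequence satisfies
$\|x_n\|\to1$. Thus $\tilde\rho\Pk\subset S_X$, and it is enough to
test the definition on sequences in $S_X$.

Lee's theorem \cite[Theorem~2.6]{L} says that, for $X$ with the
Radon-Nikod\'ym property, $n^{(k)}(X)=1$ if and only if $|x^*(x)|=1$
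for all $x\in\tilde\rho\Pk$ and $x^*\in ext(B_{X^*})$, and that
weak-$*$ exposed $x^*$ suffice when $X$ is separable. The difficulty is
to produce enough points of $\tilde\rho\Pk$. In \cite{L} they come from
the density of the strongly norm-attaining elements in $\PkX$. That is
obtained by adapting the proof of a theorem of Choi, Lee and Song on
vector-valued holomorphic functions \cite[Theorem~4.2]{CLS}, which in
turn rests on the Bourgain-Stegall perturbed optimization principle
\cite{S}. A later proof of density by Kim and Lee \cite{KL} uses Baire
category, under a different hypothesis on $X$.

We prove the theorem without any of these results. It suffices to find,
for a scalar polynomial $p$, a point of $\tilde\rho\Pk$ at which $|p|$
is almost maximal, and the polynomial that strongly attains its norm
there need not be close to $p$. For $\|p\|<1$ we get such a point by
normalizing a strongly exposed point of almost maximal length of the set
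\[ \overline{co}\,\Big\{\frac{x}{1-|p(x)|} : x\in S_X\Big\}. \]
The whole proof is contained in
Lemma~\ref{lem:radial}--Theorem~\ref{thm:main}. Besides the definition
of the Radon-Nikod\'ym property adopted in \cite{L}, it uses only the
theorems of Hahn-Banach, Alaoglu, Krein-Milman, Milman and, in the
separable case, Mazur. All of these are also used in \cite{L}. The last
two results of the paper are further applications.

\section{Main results}

A point $z$ of a bounded closed convex set $C\subset X$ is {\bf
strongly exposed} by a nonzero $f\in X^*$ if $\re f(z)=\sup_C\re f$ and
every sequence $\{z_n\}$ in $C$ with $\re f(z_n)\to\re f(z)$ converges
to $z$. As in \cite{L}, the {\bf Radon-Nikod\'ym property} means that
each nonempty bounded closed convex subset of $X$ is the closed convex
hull of its strongly exposed points. For the equivalent classical
definitions, see \cite{DU}.

The lemma below is a weak form of the Bourgain-Stegall principle. It
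makes no claim that $f$ is small, and this allows it to be read off
from the definition. The substitution in its proof is a projective one,
of a kind known in finite dimensional convexity and optimization; see
Grimmer \cite{G} and the work of Artstein-Avidan and Milman and of
Renegar discussed there.

\begin{lemma}\label{lem:radial}
Suppose that $X$ has the Radon-Nikod\'ym property. Let
$\varphi:S_X\to\mathbb{R}$ be continuous with $\sup|\varphi|<1$, and
let $a<\sup\varphi$. Then there are $u\in S_X$ with $\varphi(u)>a$ and
$f\in X^*$ such that the function $\psi=\varphi+\re f$ on $S_X$
satisfies
\[ \sup\psi=\psi(u)=1, \qquad\mbox{and}\qquad
x_n\to u \ \mbox{ whenever }\ \psi(x_n)\to1. \]
\end{lemma}

\begin{proof}
Put $T(x)=x/(1-\varphi(x))$ for $x\in S_X$. The set
$C=\overline{co}\,T(S_X)$ is bounded and is not contained in
$(1-a)^{-1}B_X$. So it has a point $z$ with $\|z\|>(1-a)^{-1}$ which is
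strongly exposed by some $f\ne0$. Since $T(S_X)$ meets every ray from
the origin, $\sup_C\re f>0$, and we may scale $f$ so that
$\re f(z)=\sup_{x\in S_X}\re f(T(x))=1$. Now
\[ 1-\psi(x)=\big(1-\varphi(x)\big)\big(1-\re f(T(x))\big)
\qquad (x\in S_X), \]
and the first factor stays between two positive constants. Hence
$\sup\psi=1$, and $\psi(x_n)\to1$ implies $\re f(T(x_n))\to1$. In that
case $T(x_n)\to z$, and so
\[ x_n=\frac{T(x_n)}{\|T(x_n)\|}\longrightarrow u:=\frac{z}{\|z\|}. \]
Passing to the limit along one such sequence gives $\psi(u)=1$ and
$T(u)=z$. Finally, $(1-\varphi(u))^{-1}=\|z\|>(1-a)^{-1}$, that is,
$\varphi(u)>a$.
\end{proof}

The next statement is the scalar case of the norming property in
\cite[Proposition~2.4]{L}, where it is derived from the density
theorem. Raising a functional $f$ to degree $k$ by forming $g^{k-1}f$
is a device taken from \cite{AAGM,CLS}.

\begin{proposition}\label{prop:norming}
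Suppose that $X$ has the Radon-Nikod\'ym property. Then
\[ \|p\|=\sup\{|p(u)|: u\in\tilde\rho\Pk\}\qquad (p\in\Pk). \]
\end{proposition}

\begin{proof}
By scaling, assume $\|p\|<1$. Given $a<\|p\|$, take $u$, $f$ and $\psi$
from Lemma~\ref{lem:radial} with $\varphi=|p|$. Then $|p(u)|>a$, and we
show that $u\in\tilde\rho\Pk$. Choose $g\in S_{X^*}$ with $g(u)=1$ and
$\theta\in S_{\mathbb{K}}$ with $\theta p(u)=|p(u)|$, and put
\[ q=\theta p+g^{k-1}f\in\Pk. \]
For $x\in S_X$, choose $\lambda_x\in S_{\mathbb{K}}$ with
$f(\lambda_x x)=|f(x)|$. Then
\[ |q(x)|\le|p(x)|+|f(x)|=\psi(\lambda_x x)\le 1=\psi(u)=\re q(u). \]
So $\|q\|=1$, and if $x_n\in S_X$ and $|q(x_n)|\to1$, then
$\lambda_{x_n}x_n\to u$. Along a subsequence on which $\lambda_{x_n}$
converges, $x_n$ tends to a unimodular multiple of $u$. Thus $q$
strongly attains its norm at $u$.
\end{proof}

The necessary condition \cite[Proposition~2.5]{L} holds in every Banach
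space. We use Lee's rank-one test polynomials, but argue by compactness
in place of his estimates, as is done for spear vectors in
\cite[Chapter~2]{KMMP}. Recall Milman's theorem: a weak-$*$ closed set
whose weak-$*$ closed convex hull is $B_{X^*}$ contains $ext(B_{X^*})$.

\begin{proposition}\label{prop:necessary}
If $n^{(k)}(X)=1$ and $u\in\tilde\rho\Pk$, then $ext(B_{X^*})$ is
contained in $D=\{x^*\in B_{X^*}:|x^*(u)|=1\}$.
\end{proposition}

\begin{proof}
Let $p\in\Pk$ strongly attain its norm $\|p\|=1$ at $u$, and let
$y\in S_X$. The polynomial $p(\cdot)y$ has numerical radius 1, so there
are $(x_n,x_n^*)\in\Pi(X)$ with $|p(x_n)|\to1$ and $|x_n^*(y)|\to1$.
After passing to a subsequence, $x_n\to\alpha u$ with $|\alpha|=1$, and
hence $|x_n^*(u)|\to1$. A weak-$*$ cluster point $x^*$ of $\{x_n^*\}$
therefore lies in $D$ and satisfies $|x^*(y)|=1$. As $y$ is arbitrary
and $S_{\mathbb{K}}D=D$, the separation theorem shows that the weak-$*$
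closed convex hull of $D$ is $B_{X^*}$. Since $D$ is weak-$*$ closed,
Milman's theorem applies.
\end{proof}

A set $E\subset B_{X^*}$ is {\bf norming} if
$\|y\|=\sup_{x^*\in E}|x^*(y)|$ for all $y\in X$. By the Krein-Milman
theorem, $ext(B_{X^*})$ is norming. A point $y\in S_X$ is {\bf smooth}
if just one $x^*\in B_{X^*}$ satisfies $x^*(y)=1$. The functionals
arising in this way are the {\bf weak-$*$ exposed points} of $B_{X^*}$,
and they form a subset $w^*exp(B_{X^*})$ of $ext(B_{X^*})$. For
separable $X$ the smooth points are dense in $S_X$ by Mazur's theorem,
so $w^*exp(B_{X^*})$ is norming as well.

\begin{theorem}[Lee]\label{thm:main}
For a real or complex Banach space $X\neq\{0\}$ with the
Radon-Nikod\'ym property and an integer $k\ge1$, these conditions are
equivalent:
\begin{enumerate}
\item $n^{(k)}(X)=1$;
\item $|x^*(x)|=1$ whenever $x\in\tilde\rho\Pk$ and
$x^*\in ext(B_{X^*})$.
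\end{enumerate}
If $X$ is separable, they are also equivalent to
\begin{enumerate}
\item[(3)] $|x^*(x)|=1$ whenever $x\in\tilde\rho\Pk$ and
$x^*\in w^*exp(B_{X^*})$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:necessary}, (1) implies (2), and hence (3).
Conversely, (2), or (3) in the separable case, provides a norming set
$E\subset B_{X^*}$ with $|x^*(x)|=1$ for all $x^*\in E$ and
$x\in\tilde\rho\Pk$. For such a pair,
$(x,\overline{x^*(x)}\,x^*)\in\Pi(X)$. Given $P\in\PkX$, apply
Proposition~\ref{prop:norming} to each $x^*\circ P$ to get
\[ \|P\|=\sup_{x^*\in E}\|x^*\circ P\|
=\sup_{x^*\in E}\ \sup_{x\in\tilde\rho\Pk}|x^*(P(x))|\le v(P).
\qedhere \]
\end{proof}

Problem~44 of \cite{KMP} asks whether a real space with $n^{(2)}(X)=1$
must be one dimensional. This was confirmed for finite dimensional
spaces in \cite[Theorem~2.7]{L}, and in \cite{LMM} for spaces with an
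absolute norm that are Asplund or have the Radon-Nikod\'ym property.
The two propositions above, or equally their counterparts in \cite{L},
show that the Radon-Nikod\'ym property alone is enough.

\begin{corollary}
If $X$ is a real space with the Radon-Nikod\'ym property and
$n^{(k)}(X)=1$ for some $k\ge2$, then $\dim X=1$.
\end{corollary}

\begin{proof}
Let $x^*,y^*\in ext(B_{X^*})$. The polynomial
$(x^*)^{k-2}(x^*-y^*)(x^*+y^*)$ vanishes on $\tilde\rho\Pk$ by
Proposition~\ref{prop:necessary}, and so on $X$ by
Proposition~\ref{prop:norming}. A product of nonzero functionals is
nonzero, so $y^*=\pm x^*$. By the Krein-Milman theorem, $B_{X^*}$ is a
segment.
\end{proof}

Finally, let $X$ be complex. Write $A_u(B_X)$ and $A_u(B_X:X)$ for the
spaces of bounded uniformly continuous functions on $B_X$, holomorphic
in its interior, with values in $\mathbb{C}$ and in $X$, under the
supremum norm. The {\bf holomorphic numerical index} $n_u(X)$ is the
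infimum of $v$ over the unit sphere of $A_u(B_X:X)$. A nonzero
$h\in A_u(B_X)$ is a {\bf strong peak function} at $u$ if every
sequence $\{x_n\}$ in $B_X$ with $|h(x_n)|\to\|h\|$ converges to $u$.
Such points $u$ form the set $\rho A_u(B_X)$, which lies in $S_X$ by
the maximum principle. The following is \cite[Proposition~2.9]{L}. Here
Lemma~\ref{lem:radial} takes the place of the density of strong peak
functions proved in \cite{CLS}.

\begin{proposition}
For complex $X$, Theorem~\ref{thm:main} remains true with $n_u(X)$ and
$\rho A_u(B_X)$ in place of $n^{(k)}(X)$ and $\tilde\rho\Pk$.
\end{proposition}

\begin{proof}
The proofs of Proposition~\ref{prop:necessary}, with $p$ a strong peak
function at $u$, and of Theorem~\ref{thm:main} carry over unchanged
once we know that $\|h\|=\sup\{|h(u)|:u\in\rho A_u(B_X)\}$ for
$h\in A_u(B_X)$.

To see this, we may assume $\|h\|<1$. Let $a<\|h\|$. By the maximum
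principle, after multiplying $h$ by a unimodular scalar we have
$a<\sup_{S_X}\re h$. Take $u$, $f$ and $\psi$ from
Lemma~\ref{lem:radial} with $\varphi=\re h$, so that $|h(u)|>a$, and
put $G=\exp(h+f-1)\in A_u(B_X)$. On $S_X$ we have $|G|=e^{\psi-1}$,
whence $\|G\|=1$. Also $c=|G(0)|<1$, and the Schwarz-Pick lemma on
discs through the origin gives
\[ |G(x)|\le\frac{c+\|x\|}{1+c\|x\|}\qquad (x\in B_X). \]
So $|G(x_n)|\to1$ forces $\|x_n\|\to1$. Uniform continuity of $G$ then
yields $\psi(x_n/\|x_n\|)\to1$, and therefore $x_n\to u$. Thus
$u\in\rho A_u(B_X)$.
\end{proof}

\end{document}
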